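\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,hyperref}

\newcommand\A{\mathbb A}
\newcommand\Y{\mathbb Y}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\Ga{\Gamma}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\ph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\F{\mathcal F}
\newcommand\E{\mathcal E}
\newcommand\CC{\mathcal C}
\newcommand\G{\mathcal G}
\newcommand\up{\uparrow}
\newcommand\down{\downarrow}
\newcommand\pd{\partial}
\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\Dom{Dom}
\DeclareMathOperator\supp{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
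\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Up-down chains with an arbitrary boundary measure]
{Up-down chains and diffusion processes\\ on the Thoma simplex\\
with an arbitrary stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability measure $M$ on the Thoma simplex and a Jack parameter $\theta>0$
determine a sequence of up-down Markov chains on Young diagrams. Olshanski
proved that the chains converge to a diffusion when $M$ is a z-measure with the
same Jack parameter, and left the case of other measures open. We prove that a
diffusion limit exists for every $M$. Its Dirichlet form is the relaxation in
$L^2(M)$ of an explicit gradient form and does not depend on $\theta$. The
rescaled eigenvalues of the chains converge as well. In particular, the
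relaxation time divided by $n^2$ tends to the Poincar\'e constant of $M$.

For a weakly dense family of measures containing the z-measures, the limit is
an ergodic Feller diffusion with an explicit pre-generator and discrete
spectrum, and the convergence is uniform in the starting point. In general the
Feller property and ergodicity fail.

The main tool is a pointwise inequality for two consecutive down steps in the
Young graph with Jack edge multiplicities.

\medskip
\noindent{\it Keywords\/}: Up-down Markov chains; Thoma simplex; Jack
symmetric functions; z-measures; Dirichlet forms; spectral gap
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

\subsection{Background and description of the problem}

The Thoma simplex $\Om$ consists of the pairs $\om=(\al;\be)$ of nonincreasing
nonnegative sequences with $\sum\al_i+\sum\be_j\le1$. It is compact in the
product topology. Let $\Y_n$ be the set of Young diagrams with $n$ boxes, and
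fix $\theta>0$. The Jack symmetric functions with parameter $\theta$ supply
Markov kernels $K_\la(\om)$ from $\Om$ to $\Y_n$ and $p^\down(\nu,\la)$ from
$\Y_{n+1}$ to $\Y_n$. There are also embeddings $\iota_n:\Y_n\to\Om$, which
record the rows and columns of a diagram on the scale $n$. The definitions are
recalled in Section \ref{s2}.

Given a Borel probability measure $M$ on $\Om$, put
\begin{equation}\label{e1.1}
M^{(n)}(\la)=\int_\Om K_\la\,dM,\qquad
p^\up(\la,\nu)=\frac{M^{(n+1)}(\nu)\,p^\down(\nu,\la)}{M^{(n)}(\la)}.
\end{equation}
The $n$th {\it up-down chain\/} of $M$ lives on the support of $M^{(n)}$. In
one step it adds a box according to $p^\up$ and then removes a box according to
$p^\down$. It is reversible with respect to $M^{(n)}$. We denote the chain by
$Z_n(k)$, $k=0,1,\dots$, its transition operator by $T_n$, and set
$$
X_n(t)=\iota_n\bigl(Z_n([n^2t])\bigr),\qquad t\ge0.
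$$

Does $X_n$ converge to a Markov process on $\Om$ with stationary distribution
$M$? The question is raised in \cite[\S1.1]{Ol1}, where the idea is attributed
to Kerov. The main theorem of \cite{Ol1} gives a positive answer for the
nondegenerate z-measures $M=M_{\theta,z,z'}$, and a footnote there records
that the case of arbitrary measures is open. We show that the answer is
positive for all $M$.

\subsection{Statement of the main results}

Let $\F=\F_\theta$ be the algebra of real polynomials in the moment coordinates
$$
q_k(\om)=\sum_i\al_i^{k+1}+(-\theta)^k\sum_j\be_j^{k+1},\qquad k=1,2,\dots.
$$
It is dense in $C(\Om)$ and carries the square field operator
\begin{equation}\label{e1.2}
\Ga(\ph,\psi)=\sum_{i,j\ge1}(i+1)(j+1)(q_{i+j}-q_iq_j)
\frac{\pd\ph}{\pd q_i}\frac{\pd\psi}{\pd q_j}.
\end{equation}
Write $\E^\circ(\ph)=\int\Ga(\ph,\ph)\,dM$. This form need not be closable in
$L^2(M)$, so we pass to its {\it relaxation\/}
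\begin{equation}\label{e1.3}
\E(u)=\inf\Bigl\{\liminf_{k\to\infty}\E^\circ(\ph_k):\
\ph_k\in\F,\ \ph_k\to u\text{ in }L^2(M)\Bigr\},
\end{equation}
with domain $\Dom\E=\{u:\E(u)<\infty\}$. Let $\mathscr D$ be the Skorokhod
space of c\`adl\`ag paths $[0,\infty)\to\Om$.

\begin{theorem}\label{t1.1}
Let $\theta>0$ and let $M$ be any Borel probability measure on $\Om$.

{\rm(i)} The form $\E$ does not depend on $\theta$. It is a regular local
Dirichlet form on $L^2(\supp M,M)$ and $\E(1)=0$. Hence it defines a
conservative diffusion $X$ with symmetrizing measure $M$.

{\rm(ii)} For every bounded continuous function $\Psi$ on $\mathscr D$,
$$
\lim_{n\to\infty}\int_\Om\sum_{\la\in\supp M^{(n)}}K_\la(\om)\,
\bigl|\EE_\la\Psi(X_n)-\EE_\om\Psi(X)\bigr|\,M(d\om)=0,
$$
where the subscripts $\la$ and $\om$ are the starting points.

{\rm(iii)} Let $\widetilde M\ll M$ be a probability measure, for instance $M$
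itself. If $Z_n(0)$ has distribution $\widetilde M^{(n)}$, then $X_n$ converges
in law in $\mathscr D$ to $X$ started from $\widetilde M$.
\end{theorem}

The independence of $\theta$ has consequences for the known processes.

\begin{corollary}\label{c1.2}
Let the chains be built with any $\theta>0$. If $M$ is a nondegenerate
z-measure $M_{\theta',z,z'}$, where $\theta'$ may differ from $\theta$, then
$X$ is Olshanski's diffusion with parameters $(\theta',z,z')$. If $M$ is the
Poisson--Dirichlet distribution $PD(a,\tau)$ on the face $\{\be=0\}$, then $X$
is Petrov's diffusion, which for $a=0$ is that of Ethier and Kurtz.
\end{corollary}

Here time is normalized as in \cite[(1.5), (9.10)]{Ol1}, and processes are
identified for $M$-almost all starting points. In \cite[Remark 9.12]{Ol1},
Petrov's generator with $a\ne0$ is obtained only through a formal limit
$\theta\to0$ in which positivity is lost. Corollary \ref{c1.2} obtains the
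process from genuine Markov chains with $\theta$ fixed.

Next we compare spectra. Let $L\ge0$ be the self-adjoint operator of the form
$\E$, and let
$$
\si_k=\inf_{\substack{W\subset\Dom\E\\ \dim W=k+1}}\
\max_{0\ne u\in W}\frac{\E(u)}{\|u\|^2},\qquad k=0,1,\dots,
$$
be its min-max values. Let $\si^{(n)}_0\le\si^{(n)}_1\le\cdots$ be the
eigenvalues of $L_n=n(n+1)(1-T_n)$. Both sequences are continued by $+\infty$
when $k+1$ exceeds the dimension of the space. We agree that $1/0=\infty$ and
$1/\infty=0$.

\begin{theorem}\label{t1.3}
For all $M$, $\theta$ and $k\ge1$, the sequence
$$
\max\Bigl(\frac1{\si^{(n)}_k}-\frac1n\,,\ 0\Bigr),\qquad n=1,2,\dots,
$$
is nondecreasing and tends to $1/\si_k$. In particular, $\si^{(n)}_k\to\si_k$.

Let $\tau_n=n(n+1)/\si_1^{(n)}$ be the relaxation time of the $n$th chain, and
let $C(M)\in[0,\infty]$ be the best constant in the inequality
$\Var_M\ph\le C\,\E^\circ(\ph)$, $\ph\in\F$. Then
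$$
\tau_n\le C(M)\,n(n+1)+n+1,\qquad \lim_{n\to\infty}\tau_n/n^2=C(M).
$$
\end{theorem}

For a general $M$, the process $X$ need not be ergodic or Feller (Examples
\ref{x7.1} and \ref{x7.2}). So the semigroups need not converge in the space of
continuous functions, as they do in \cite{Ol1}. The last theorem shows that
these stronger properties still hold on a weakly dense set of measures.

Let $(z,z')$ belong to the principal or complementary series
\cite[Definition 5.4]{Ol1}. The pre-generator constructed in \cite{Ol1} is the
following operator on $\F$, where $q_0=1$:
\begin{multline}\label{e1.4}
A=\sum_{i,j\ge1}(i+1)(j+1)(q_{i+j}-q_iq_j)\frac{\pd^2}{\pd q_i\pd q_j}
+\theta\sum_{i,j\ge0}(i+j+3)q_iq_j\frac{\pd}{\pd q_{i+j+2}}\\
+\sum_{i\ge1}(i+1)\bigl[((1-\theta)i+z+z')q_{i-1}
-(i+\theta^{-1}zz')q_i\bigr]\frac{\pd}{\pd q_i}.
\end{multline}

\begin{theorem}\label{t1.4}
Let $M=g^2M_{\theta,z,z'}$ be a probability measure, where $g\in\F$ is strictly
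positive on $\Om$.

{\rm(i)} The operator $A_g\ph=A\ph+2g^{-1}\Ga(g,\ph)$ with domain $\F$ is
closable in $C(\Om)$. Its closure generates the semigroup $T(t)$ of a Feller
diffusion, which is a version of $X$.

{\rm(ii)} For every $\ph\in C(\Om)$, uniformly for bounded $t$,
$$
\max_{\Y_n}\bigl|T_n^{[n^2t]}(\ph\circ\iota_n)-(T(t)\ph)\circ\iota_n\bigr|\to0.
$$

{\rm(iii)} The diffusion is reversible, $M$ is its only stationary
distribution, and $T(t)\ph\to\int\ph\,dM$ uniformly as $t\to\infty$.

{\rm(iv)} The spectrum of $L$ is discrete. Each $\si_k$ differs from the
corresponding eigenvalue for $g=1$ by a factor of at most $(\max g/\min g)^2$.
\end{theorem}

The case $g=1$ is the result of \cite{Ol1}, which we use in the proof. Theorems
\ref{t1.1} and \ref{t1.3} use nothing about z-measures.

\subsection{Earlier work}

Up-down chains on partitions appear in Fulman's paper \cite{Fu}. Their
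diffusion limits were found by Borodin and Olshanski \cite{BO} for the
z-measures with $\theta=1$, and by Olshanski \cite{Ol1} for all $\theta$.
Petrov \cite{Pe1} treated the measures $PD(a,\tau)$ on the Kingman graph,
extending the model of Ethier and Kurtz \cite{EK1}.

Much has since been learned about the z-measure diffusions. Their transition
densities were computed by Korotkikh \cite{Ko1} and Zhou \cite{Zh}, and a dual
process was found by Zhou and Zhou \cite{ZZ}. Korotkikh \cite{Ko2} wrote the
Dirichlet form in the coordinates $\al_i,\be_j$ (unconditionally for
$\theta=1$) and observed that the integrand does not involve $\theta$. That
integrand is our formula \eqref{e4.1}.

General theories of up-down chains were developed by Petrov \cite{Pe2} and,
together with scaling limits, by F\'eray and Rivera-Lopez \cite{FR}. They
assume a commutation relation between the up and down operators, which makes
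$T_n$ triangular. On the Jack graph this is very restrictive: the recursion it
produces characterizes the z-measures among nondegenerate measures
\cite[Theorem 4.1]{ZZ}. We know of no earlier diffusion limit for these chains
in the absence of such a relation.

\subsection{Monotonicity of the energy}

For a general $M$ there is no usable formula for $p^\up$. However, the
Dirichlet form of $T_n$ is the $M^{(n+1)}$-average of a quantity that involves
$p^\down$ alone. We prove a pointwise inequality for this quantity (Theorem
\ref{t3.1}). It implies that the rescaled energy of a function can only
decrease when the function is transferred from $\Y_n$ to $\Y_{n+1}$, whatever
$M$ is. Theorems \ref{t1.1} and \ref{t1.3} are derived from this.

Comparing consecutive variance increments through a two-step local estimate is
the idea of the local-to-global method for walks on simplicial complexes
\cite{KO,AL,GM,CLV}. When $M$ is a point mass, our bound $\tau_n\le n+1$ is an
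analog of the Efron--Stein inequality \cite{ES}. The relaxation of forms and
the variational approach to resolvent convergence come from \cite{Si,Mo}, and
the tightness argument is that of Lyons and Zheng \cite{LZ}.

\subsection{Organization of the paper}

Section \ref{s2} collects definitions and quoted facts. The key inequality is
proved in Section \ref{s3}. In Section \ref{s4} we compute the limit of the
energy of a polynomial, and in Section \ref{s5} we construct the process $X$.
Section \ref{s6} contains the limit transition. Theorem \ref{t1.4} and two
counterexamples occupy Section \ref{s7}.

\section{Coherent systems and $\theta$-regular functions}\label{s2}

\subsection{The operators $D$ and $K$}

Let $\Lambda=\R[p_1,p_2,\dots]$ be the algebra of symmetric functions, and let
$P_\la$ be the Jack functions with parameter $\theta$. Define $\dim\la$ and
$\varkappa(\la,\nu)$ by
$$
p_1^n=\sum_{\la\in\Y_n}\dim\la\cdot P_\la,\qquad
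p_1P_\la=\sum_\nu\varkappa(\la,\nu)P_\nu.
$$
Let $\Phi\mapsto\Phi^\circ$ be the homomorphism $\Lambda\to\F$ with
$p_1^\circ=1$ and $p_{k+1}^\circ=q_k$. Then
$$
p^\down(\nu,\la)=\frac{\varkappa(\la,\nu)\dim\la}{\dim\nu},\qquad
K_\la=\dim\la\cdot P_\la^\circ .
$$
Both are Markov kernels \cite{KOO}, and $p^\down(\nu,\la)>0$ exactly when $\la$
is $\nu$ with one box removed. For $f$ in the space $\Fun(\Y_n)$ of real
functions on $\Y_n$, put
$$
Df(\nu)=\sum_{\la}p^\down(\nu,\la)f(\la),\qquad
Vf=D(f^2)-(Df)^2,\qquad Kf=\sum_{\la}f(\la)K_\la.
$$
Thus $Df$ and $Vf$ are functions on $\Y_{n+1}$, the mean and the variance of
$f$ after a down step. The definitions give $KD=K$.

The $q_k$ are algebraically independent. Give $q_k$ the degree $k+1$, and let
$\F^{(n)}$ consist of the polynomials of degree at most $n$. The map
$\Phi\mapsto\Phi^\circ$ is a bijection from the $n$th homogeneous component of
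$\Lambda$ onto $\F^{(n)}$. Hence $K:\Fun(\Y_n)\to\F^{(n)}$ is a bijection.

\begin{definition}
For $\ph\in\F^{(m)}$ and $n\ge m$, let $\ph_{[n]}$ be the function on $\Y_n$
with $K\ph_{[n]}=\ph$. Note that $D\ph_{[n]}=\ph_{[n+1]}$.
\end{definition}

\subsection{The discrete Dirichlet forms}

Set $H_n=L^2(M^{(n)})$ and $H=L^2(M)$. The operator $D$ is a contraction from
$H_n$ to $H_{n+1}$. By \eqref{e1.1}, its adjoint is the averaging over an up
step. So $T_n=D^*D$ and $0\le T_n\le1$. The quadratic form of $L_n$ is
\begin{equation}\label{e2.1}
\E_n(f)=n(n+1)\bigl(\|f\|^2-\|Df\|^2\bigr)
=n(n+1)\sum_{\nu\in\Y_{n+1}}M^{(n+1)}(\nu)\,Vf(\nu).
\end{equation}

It is convenient to place all these spaces inside one. Choose $\om$ with law
$M$. Given $\om$, let $\la(n)\in\Y_n$ have law $K_{\bullet}(\om)$, with
$\la(n)$ obtained from $\la(n+1)$ by a down step. Such a sequence exists because
$KD=K$. Let $\mathbf H$ be the $L^2$ space of this probability space. The maps
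$f\mapsto f(\la(n))$ and $u\mapsto u(\om)$ identify $H_n$ and $H$ with subspaces
of $\mathbf H$. The orthogonal projection of $f\in H_n$ onto $H$ is $Kf$.

\subsection{Shifted symmetric functions}

The embedding $\iota_n$ is that of \cite[\S9.2]{Ol1}. Cut the diagram along the
line $s=\theta r$, where $r$ and $s$ are the row and column coordinates. Then
$n\al_i$ is the area of the part of the $i$th row where $s\ge\theta r$, and
$n\be_j$ is the area of the part of the $j$th column where $s\le\theta r$.

Let $\A$ be the algebra of polynomials in the functions
$$
p^*_k(\la)=\sum_i\bigl[(\la_i-\theta i)^k-(-\theta i)^k\bigr],\qquad k\ge1.
$$
Put $\deg p_k^*=k$, and let $\A^{(m)}$ be the subspace of elements of degree at
most $m$. For $F\in\A^{(m)}$, let $[F]_m\in\Lambda$ be the degree $m$ part of
$F$ with $p^*_k$ replaced by $p_k$. We use two facts.

First, by \cite[Theorem 8.1]{KOO} and \cite[Theorem 9.5]{Ol1}, for
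$F\in\A^{(m)}$ we have
\begin{equation}\label{e2.2}
n^{-m}F(\la)=[F]_m^\circ(\iota_n\la)+O(n^{-1/2})
\quad\text{uniformly in }\la\in\Y_n.
\end{equation}

Second, for $\mu\in\Y_m$ the shifted Jack function $P^*_\mu\in\A^{(m)}$
satisfies $[P_\mu^*]_m=P_\mu$ and
$$
(D^{n-m}\mathbf 1_\mu)(\la)
=\frac{\dim\mu\cdot P^*_\mu(\la)}{n(n-1)\cdots(n-m+1)},
\qquad\la\in\Y_n,\quad n\ge m;
$$
see \cite[\S5]{OO} and \cite[\S7]{KOO}. It follows that for each
$\ph\in\F^{(m)}$ there is $F\in\A^{(m)}$ with
\begin{equation}\label{e2.3}
[F]_m^\circ=\ph,\qquad
\ph_{[n]}=\frac{F|_{\Y_n}}{n(n-1)\cdots(n-m+1)}\quad(n\ge m).
\end{equation}
Since the $P^*_\mu$ with $|\mu|\le m$ span $\A^{(m)}$, it also follows that
\begin{equation}\label{e2.4}
\A^{(m)}|_{\Y_n}=\{\ph_{[n]}:\ph\in\F^{(m)}\},\qquad n\ge m.
\end{equation}

\begin{lemma}\label{l2.2}
For $\ph\in\F$ we have $\max_{\Y_n}|\ph_{[n]}-\ph\circ\iota_n|\to0$. Moreover,
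$\iota_n\la(n)\to\om$ in probability. In particular, $\ph_{[n]}\to\ph$ in
$\mathbf H$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e2.2} and \eqref{e2.3}. Applying $K$ to it,
we get $\sum_\la K_\la(\om)\ph(\iota_n\la)\to\ph(\om)$. Since $\F$ is dense in
$C(\Om)$, the law of $\iota_n\la(n)$ given $\om$ converges weakly to the point
mass at $\om$.
\end{proof}

\section{Kerov coordinates and the monotonicity inequality}\label{s3}

\subsection{Statement of the result}

No measure $M$ is involved in this section.

\begin{theorem}\label{t3.1}
For every $n\ge1$ and $f\in\Fun(\Y_n)$, at every point of\/ $\Y_{n+2}$,
$$
(n+2)\,V(Df)\le n\,D(Vf).
$$
\end{theorem}

\subsection{Removing two boxes}

To a corner $(r,s)$ of the boundary of a diagram $\la$ assign the coordinate
$s-\theta r$. Let $x_1>\dots>x_d$ be the coordinates of the inner corners, where
a box can be added. Let $y_1>\dots>y_{d-1}$ be those of the outer corners, where
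a box $\square_j$ can be removed. Set
$$
R_\la(u)=\frac{\prod_i(u-x_i)}{\prod_j(u-y_j)}.
$$
Kerov's formula (\cite{Ke}; \cite[Proposition 4.2]{Ol1}) says that
\begin{equation}\label{e3.1}
\theta|\la|\;p^\down(\la,\la\setminus\square_j)
=-\operatorname*{Res}_{u=y_j}R_\la(u).
\end{equation}
Removing $\square_i$ replaces the outer corner $y_i$ by outer corners $y_i-1$,
$y_i+\theta$ and an inner corner $y_i-1+\theta$. Coinciding inner and outer
corners cancel. Hence, as in \cite[Lemma 6.10]{Ol1},
\begin{equation}\label{e3.2}
\frac{R_{\la\setminus\square_i}(u)}{R_\la(u)}
=\frac{v(v+1-\theta)}{(v+1)(v-\theta)}
=1+\frac{\theta}{(v+1)(v-\theta)},\qquad v=u-y_i.
\end{equation}

\begin{lemma}\label{l3.2}
Let $\square_i$ and $\square_j$ be distinct removable boxes of
$\kappa\in\Y_{n+2}$. Put $\nu_i=\kappa\setminus\square_i$,
$\nu_j=\kappa\setminus\square_j$ and $\la_{ij}=\nu_i\cap\nu_j$. Then
$$
(n+1)\,p^\down(\nu_i,\la_{ij})\ge(n+2)\,p^\down(\kappa,\nu_j).
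$$
\end{lemma}

\begin{proof}
In passing from one outer corner to another, $r$ and $s$ change by nonzero
integers of opposite signs. So $v=y_j-y_i$ satisfies $|v|\ge1+\theta$, and
therefore $(v+1)(v-\theta)>0$. The function \eqref{e3.2} for $\la=\kappa$ is
thus regular at $u=y_j$, and its value there exceeds $1$. By \eqref{e3.1}, this
value is the ratio of the two sides of the inequality.
\end{proof}

\subsection{Proof of Theorem \ref{t3.1}}

Fix $\kappa\in\Y_{n+2}$ and keep the notation of the lemma. Put
$\pi_i=p^\down(\kappa,\nu_i)$ and $m_i=Df(\nu_i)$. After subtracting a constant
from $f$ we may assume that $\sum\pi_im_i=0$. Then
$$
S:=V(Df)(\kappa)=\sum_i\pi_im_i^2=\sum_{i<j}\pi_i\pi_j(m_i-m_j)^2.
$$
For any real $t$,
$$
D(Vf)(\kappa)+(t-1)^2S
=\sum_i\pi_i\sum_\la p^\down(\nu_i,\la)\bigl(f(\la)-tm_i\bigr)^2.
$$
Keep only the terms with $\la=\la_{ij}$, $j\ne i$. For fixed $i$ these diagrams
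are distinct, and $\la_{ij}=\la_{ji}$. By Lemma \ref{l3.2}, the right-hand side
is at least
\begin{multline*}
\frac{n+2}{n+1}\sum_{i<j}\pi_i\pi_j
\Bigl[\bigl(f(\la_{ij})-tm_i\bigr)^2+\bigl(f(\la_{ij})-tm_j\bigr)^2\Bigr]\\
\ge\frac{n+2}{2(n+1)}\,t^2\sum_{i<j}\pi_i\pi_j(m_i-m_j)^2
=\frac{n+2}{2(n+1)}\,t^2S.
\end{multline*}
The choice $t=2(n+1)/n$ gives
$$
D(Vf)(\kappa)\ge\frac{2(n+1)(n+2)-(n+2)^2}{n^2}\,S=\frac{n+2}{n}\,S.
$$
This proves the theorem.\qed

\section{The square field operator and the limit of the energy}\label{s4}

\subsection{A class of test functions independent of $\theta$}

Number the coordinates of $\om$ by the integers:
$$
w_i=\al_i,\qquad w_{-i}=\be_i\quad(i\ge1),\qquad w_0=1-\sum\al_i-\sum\be_j.
$$
Consider the functions
\begin{equation}\label{e4.0}
s(\om)=\sum_ia(\al_i)+\sum_jb(\be_j),
\end{equation}
where $a,b\in C^1[0,1]$ vanish at $0$ together with their derivatives. They are
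continuous, since $\al_i,\be_i\le1/i$ and $\sum\al_i+\sum\be_j\le1$ make the
series converge uniformly.

Let $\CC$ be the algebra of all functions $\chi(s_1,\dots,s_r)$, where
$\chi\in C^1(\R^r)$ and the $s_k$ have the form \eqref{e4.0}. Put
$\pd_is=a'(\al_i)$, $\pd_{-i}s=b'(\be_i)$ and $\pd_0s=0$, and extend $\pd_l$ to
$\CC$ by the chain rule. The result does not depend on the representation of the
function. Indeed, for $l\ne0$ it is continuous, and it is the ordinary partial
derivative on the dense set where $w_0>0$ and both sequences strictly decrease.
For $\ph,\psi\in\CC$ define
\begin{equation}\label{e4.1}
\nabla_l\ph=\pd_l\ph-\sum_{k\in\Z}w_k\pd_k\ph,\qquad
\Ga(\ph,\psi)=\sum_{l\in\Z}w_l\,\nabla_l\ph\,\nabla_l\psi.
\end{equation}
The function $\nabla_l\ph(\om)$ is bounded in $(\om,l)$.

Clearly $\F_\theta\subset\CC$. With $\xi_i=\al_i$, $\xi_{-i}=-\theta\be_i$ and
$\xi_0=0$, we have $\pd_lq_k=(k+1)\xi_l^k$ and $\sum_lw_l\xi_l^k=q_k$. So
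\eqref{e4.1} agrees with \eqref{e1.2} on $\F_\theta$.

\begin{lemma}\label{l4.1}
For any $\theta>0$ and $\ph\in\CC$ there are $\ph_k\in\F_\theta$ such that
$\ph_k\to\ph$ and $\nabla_l\ph_k\to\nabla_l\ph$ uniformly in $(\om,l)$.
\end{lemma}

\begin{proof}
First let $\ph=s$ have the form \eqref{e4.0}. Define a continuous function $h$
on $[-\theta,1]$ by $h(x)=a'(x)$ and $h(-\theta x)=b'(x)$ for $x\in[0,1]$.
Since $h(0)=0$, it is within $\eps$ of a polynomial $\sum_{i\ge1}c_i(i+1)x^i$.
Put $\tilde s=\sum c_iq_i$. Then $|\pd_ls-\pd_l\tilde s|\le\eps$, and
integration gives $|s-\tilde s|\le\eps\sum_{l\ne0}w_l\le\eps$. For a general
$\ph$, also approximate $\chi$ by polynomials in the $C^1$ norm on a large cube.
\end{proof}

\subsection{The variance of one step}

We treat a down step and an up step of a z-measure together. The latter is
needed only in Section \ref{s7}.

\begin{proposition}\label{p4.2}
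Let $\tilde\la$ be obtained from $\la\in\Y_n$ by a down step, or by an up step
for the measure $M_{\theta,z,z'}$. Put $N=|\tilde\la|$ and let
$\ph,\psi\in\F$. Then, uniformly in $\la$, any two possible values of
$\ph_{[N]}(\tilde\la)$ differ by $O(1/n)$, and
$$
n^2\Cov\bigl(\ph_{[N]}(\tilde\la),\psi_{[N]}(\tilde\la)\bigr)
=\Ga(\ph,\psi)(\iota_n\la)+o(1).
$$
\end{proposition}

\begin{proof}
Let $c$ be the coordinate of the corner of $\la$ at which the step is made, so
that $c=O(n)$. By \cite[(4.6), (5.3), Lemma 6.11]{Ol1}, in the two cases
$$
\EE c^k=\frac{\hat{\mathbf e}_{k+2}(\la)}{\theta n}
\qquad\text{and}\qquad
\EE c^k=\frac{(\mathbf h_{k+2}+(z+z')\mathbf h_{k+1}+zz'\mathbf h_k)(\la)}
{zz'+\theta n},
$$
respectively. Here $\mathbf h_0=1$ and $\mathbf h_1=0$. For $k\ge0$, both
$\mathbf h_{k+2}$ and $\hat{\mathbf e}_{k+2}$ are elements of $\A^{(k+1)}$ with
top term $\theta p_{k+1}$ \cite[(7.18), (8.5)]{Ol1}. So \eqref{e2.2} gives in
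both cases
\begin{equation}\label{e4.2}
\EE(c/n)^k=q_k(\iota_n\la)+o(1),\qquad k\ge1.
\end{equation}

Take $F\in\A^{(m)}$ as in \eqref{e2.3} and put $\Phi=[F]_m$. The step changes
one row $\la_i$ by $\pm1$, and $c=\la_i-\theta i+O(1)$. Hence
$$
p_k^*(\tilde\la)-p_k^*(\la)=\pm kc^{k-1}+O(n^{k-2}).
$$
Apply Taylor's formula to $F$ as a polynomial in the $p^*_k$. Since
$p_k^*=O(n^k)$, the terms of order two and higher are $O(n^{m-2})$. Applying
\eqref{e2.2} to $\pd F/\pd p_k^*\in\A^{(m-k)}$, we get
$$
F(\tilde\la)-F(\la)=\pm n^{m-1}\biggl[\,\sum_{k=1}^mk\Bigl(\frac cn\Bigr)^{k-1}
\Bigl(\frac{\pd\Phi}{\pd p_k}\Bigr)^{\!\circ}(\iota_n\la)+o(1)\biggr]
$$
uniformly in $\la$ and $\tilde\la$. In view of \eqref{e2.3}, this proves the
first claim.

The term with $k=1$ is not random, and
$(\pd\Phi/\pd p_{i+1})^\circ=\pd\ph/\pd q_i$ for $i\ge1$. By \eqref{e4.2}, the
covariance of $(c/n)^i$ and $(c/n)^j$ is $(q_{i+j}-q_iq_j)(\iota_n\la)+o(1)$.
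Comparison with \eqref{e1.2} gives the second claim.
\end{proof}

\subsection{Comparison of the discrete and continuous energies}

\begin{proposition}\label{p4.3}
Let $M$ be arbitrary.

{\rm(i)} For $\ph\in\F$, the sequence $\E_n(\ph_{[n]})$ is nonincreasing and
tends to $\E^\circ(\ph)$.

{\rm(ii)} For $n\ge1$ and $f\in\Fun(\Y_n)$,
\begin{gather}
\E^\circ(Kf)\le\E_{n+1}(Df)\le\E_n(f),\label{e4.3}\\
\|f-Kf\|^2_{\mathbf H}=\|f\|^2-\|Kf\|^2\le\frac1n\,\E_n(f).\label{e4.4}
\end{gather}
\end{proposition}

\begin{proof}
Multiply the inequality of Theorem \ref{t3.1} by $n+1$ and average it over
$M^{(n+2)}$. By \eqref{e2.1}, this gives $\E_{n+1}(Df)\le\E_n(f)$. By
Proposition \ref{p4.2}, $n(n+1)V\ph_{[n]}-\Ga(\ph,\ph)\circ\iota_{n+1}$ tends to
$0$ uniformly. Together with \eqref{e2.1} and Lemma \ref{l2.2}, this proves (i).

Now take $\ph=Kf$, so that $f=\ph_{[n]}$. Then \eqref{e4.3} follows from (i).
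Since $\|\ph_{[N]}\|\to\|\ph\|$, formula \eqref{e2.1} gives
$$
\|f\|^2-\|Kf\|^2=\sum_{N\ge n}\frac{\E_N(\ph_{[N]})}{N(N+1)}
\le\E_n(f)\sum_{N\ge n}\frac1{N(N+1)}=\frac{\E_n(f)}n.
$$
The equality in \eqref{e4.4} holds because $Kf$ is the projection of $f$ onto
$H$.
\end{proof}

\section{Construction of the diffusion}\label{s5}

\subsection{The relaxed gradient}

Let $\mathcal V$ be the $L^2$ space on $\Om\times\Z$ for the probability measure
$w_l(\om)M(d\om)$. Then $\E^\circ(\ph)=\|\nabla\ph\|_{\mathcal V}^2$, and we use
this formula for all $\ph\in\CC$. Let $\G$ be the closure of
$\{(\ph,\nabla\ph):\ph\in\F_\theta\}$ in $H\oplus\mathcal V$. By Lemma
\ref{l4.1}, we get the same subspace if $\F_\theta$ is replaced by $\CC$. In
particular, $\G$ does not depend on $\theta$.

We claim that
\begin{equation}\label{e5.1}
\E(u)=\inf\{\|\zeta\|^2:(u,\zeta)\in\G\}.
\end{equation}
The inequality $\le$ is clear. Conversely, let $\ph_k\to u$ with
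$\E^\circ(\ph_k)$ tending to a finite limit. A weak limit point $\zeta$ of
$\nabla\ph_k$ satisfies $\|\zeta\|^2\le\lim\E^\circ(\ph_k)$, and
$(u,\zeta)\in\G$ because $\G$ is weakly closed.

Put $\G_0=\{\zeta:(0,\zeta)\in\G\}$. For $u\in\Dom\E$, the infimum in
\eqref{e5.1} is attained at the unique $\zeta\perp\G_0$ with $(u,\zeta)\in\G$.
Denote it by $\overline\nabla u$. The graph of $\overline\nabla$ is the closed
subspace $\G\cap(H\oplus\G_0^\perp)$. Hence $\E(u)=\|\overline\nabla u\|^2$ is a
closed quadratic form. Its domain contains $\CC$, and $\E\le\E^\circ$ there.

\subsection{Proof of claim (i) of Theorem \ref{t1.1}}

Independence of $\theta$ follows from \eqref{e5.1}, and clearly $\E(1)=0$.

\medskip
Step 1. Regularity. Given $u\in\Dom\E$, choose $\ph_k\in\F$ with
$(\ph_k,\nabla\ph_k)\to(u,\overline\nabla u)$. Projecting onto $\G_0^\perp$
gives $\overline\nabla\ph_k\to\overline\nabla u$. So $\F$ is dense in $\Dom\E$.
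It is also dense in $C(\supp M)$.

\medskip
Step 2. The Markov property. Let $\chi\in C^1(\R)$ and $|\chi'|\le1$. For the
same $\ph_k$ we have $\chi(\ph_k)\in\CC$, $\chi(\ph_k)\to\chi(u)$ in $H$, and
$\E(\chi(\ph_k))\le\E^\circ(\chi(\ph_k))\le\E^\circ(\ph_k)$. A closed form is
lower semicontinuous, so $\E(\chi(u))\le\E(u)$.

\medskip
Step 3. Locality. The Leibniz rule extends by continuity: if $(u,\zeta)\in\G$
and $\ph\in\CC$, then $(\ph u,\ph\zeta+u\nabla\ph)\in\G$. So multiplication by
$\ph$ preserves $\G_0$. Being self-adjoint, it also preserves $\G_0^\perp$.

Let $u,v\in\Dom\E$ have disjoint supports. Choose $\psi\in\F$ with $\psi>2/3$ on
$\supp u$ and $\psi<1/3$ on $\supp v$. Put $\ph=\chi(\psi)$, where $\chi$ is
smooth, equals $0$ on $(-\infty,1/3]$ and equals $1$ on $[2/3,\infty)$. Then
$\ph u=u$, $\ph v=0$ and $u\nabla\ph=v\nabla\ph=0$. By the preceding paragraph,
$\ph\overline\nabla u=\overline\nabla u$ and $\ph\overline\nabla v=0$. Therefore
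$$
\E(u,v)=(\ph\overline\nabla u,\overline\nabla v)
=(\overline\nabla u,\ph\overline\nabla v)=0.
$$

\medskip
Step 4. A regular local Dirichlet form is the form of a symmetric diffusion
\cite[Theorems 7.2.1 and 7.2.2]{FOT}. Its law is determined for $M$-almost every
starting point. Since $e^{-tL}1=1$, its lifetime is infinite for $M$-almost
every starting point.\qed

\subsection{Identification of the process}

\begin{lemma}\label{l5.1}
Let $\psi\in\CC$ and $\eta\in H$. Suppose that for some $\theta'>0$,
$$
\int\Ga(\ph,\psi)\,dM=\int\ph\eta\,dM\qquad\text{for all }\ph\in\F_{\theta'}.
$$
Then $\psi\in\Dom L$ and $L\psi=\eta$.
\end{lemma}

\begin{proof}
By continuity, $(\zeta,\nabla\psi)=(u,\eta)$ for all $(u,\zeta)\in\G$. Taking
$u=0$ shows that $\overline\nabla\psi=\nabla\psi$. Taking
$\zeta=\overline\nabla u$ then gives $\E(u,\psi)=(u,\eta)$ for all $u\in\Dom\E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1.2}]
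Let $B$ be the pre-generator of the process in question, acting on
$\F_{\theta'}$ (in the Poisson--Dirichlet case, $\theta'$ is arbitrary). By
\cite[Theorem 9.9]{Ol1} and \cite{Pe1}, it is symmetric with respect to $M$,
annihilates constants, and does not raise the degree. Its second order part is
that of \eqref{e1.4}, so
\begin{equation}\label{e5.2}
B(\ph\psi)=\ph B\psi+\psi B\ph+2\Ga(\ph,\psi).
\end{equation}
Integration gives $\int\Ga(\ph,\psi)\,dM=-\int\ph B\psi\,dM$. By Lemma
\ref{l5.1}, $L=-B$ on $\F_{\theta'}$. Hence $e^{-tL}=e^{tB}$ on each of the
finite-dimensional spaces $\F_{\theta'}^{(m)}$, whose union is dense in $H$.
\end{proof}

\section{The limit transition}\label{s6}

\subsection{Convergence of semigroups}

In this subsection, convergence of vectors is understood in the norm of
$\mathbf H$.

\begin{proposition}\label{p6.1}
Let $u_n\in H_n$ converge to $u\in H$, and let $k_n$ be integers with
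$k_n/n^2\to t>0$. Then $T_n^{k_n}u_n\to e^{-tL}u$.
\end{proposition}

\begin{proof}
Step 1. The vectors $v_n=(1+L_n)^{-1}u_n$ and $v=(1+L)^{-1}u$ minimize the
functionals
$$
J_n(f)=\E_n(f)+\|f-u_n\|^2,\qquad J(f)=\E(f)+\|f-u\|^2
$$
on $H_n$ and $H$, respectively. For $\ph\in\F$, Lemma \ref{l2.2} and
Proposition \ref{p4.3}(i) give
$$
\limsup J_n(v_n)\le\lim J_n(\ph_{[n]})=\E^\circ(\ph)+\|\ph-u\|^2.
$$
By \eqref{e1.3}, the infimum of the right-hand side over $\ph$ is $J(v)$. Thus
$\limsup J_n(v_n)\le J(v)$.

In particular, $\E_n(v_n)$ is bounded. Extend $v_n$ by zero to all of $\Y_n$.
Then $v_n-Kv_n\to0$ by \eqref{e4.4}. By \eqref{e4.3},
$\E(Kv_n)\le\E^\circ(Kv_n)\le\E_n(v_n)$. Therefore
$$
J(Kv_n)\le J_n(v_n)+o(1)\le J(v)+o(1).
$$
Since $J(f)-J(v)=\E(f-v)+\|f-v\|^2$, we get $Kv_n\to v$, and so $v_n\to v$.

\medskip
Step 2. Consider those $\chi\in C_0[0,\infty)$ for which $u_n\to u$ always
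implies $\chi(L_n)u_n\to\chi(L)u$. They form a closed subalgebra, which contains
$(1+x)^{-1}$ by Step 1. By the Stone--Weierstrass theorem it is all of
$C_0[0,\infty)$. Finally, since $T_n\ge0$, we have $T_n^{k_n}=\chi_n(L_n)$ with
$$
\chi_n(x)=\max\Bigl(1-\frac{x}{n(n+1)},\,0\Bigr)^{k_n}.
$$
These functions converge to $e^{-tx}$ uniformly on $[0,\infty)$.
\end{proof}

\subsection{Tightness}

\begin{proposition}\label{p6.2}
If $Z_n(0)$ has distribution $M^{(n)}$, then the laws of $X_n$ are tight in
$\mathscr D$.
\end{proposition}

\begin{proof}
Fix $\ph\in\F$. Put $f=\ph_{[n]}$ and $f_k=f(Z_n(k))$. Two consecutive states of
the chain are obtained from one diagram by removing a box. So
$|f_{k+1}-f_k|\le C/n$ by Proposition \ref{p4.2}. Put
$$
\delta_k=f_{k+1}-(T_nf)(Z_n(k)),\qquad \delta'_k=f_{k-1}-(T_nf)(Z_n(k)).
$$
Both are bounded by $2C/n$. The $\delta_k$ are martingale differences. By
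reversibility, so are the $\delta'_k$ when read in reverse order. Moreover,
$$
\sum_{k=1}^{N-1}(\delta_k-\delta_k')=f_N+f_{N-1}-f_1-f_0=2(f_N-f_0)+O(1/n).
$$
Burkholder's inequality and stationarity give
$$
\EE|f_{k+N}-f_k|^4\le C'(N/n^2)^2\qquad(k\ge0,\ N\ge1).
$$
By Kolmogorov's criterion, the linear interpolations of the processes
$f_{[n^2t]}$ are tight in $C([0,\infty),\R)$. By Lemma \ref{l2.2}, they differ
from $\ph(X_n(t))$ by a uniform $o(1)$. Apply this to $\ph=q_1,q_2,\dots$. Since
these functions embed the compact space $\Om$ homeomorphically in $\R^\infty$,
the claim follows.
\end{proof}

\subsection{Proof of claims (ii) and (iii) of Theorem \ref{t1.1}}

Put
$$
\Delta_n(\Psi)=\EE_{\la(n)}\Psi(X_n)-\EE_\om\Psi(X).
$$
This is a bounded random variable on the probability space of Section \ref{s2},
and (ii) says that $\EE|\Delta_n(\Psi)|\to0$.

If $u_n\to u$ in $\mathbf H$ and $\ph\in C(\Om)$, then
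$(\ph\circ\iota_n)u_n\to\ph u$ by Lemma \ref{l2.2}. Use this and Proposition
\ref{p6.1} alternately. By the Markov property, we get
$\EE|\Delta_n(\Psi)|\to0$ for
$$
\Psi(x)=\ph_1(x(t_1))\cdots\ph_r(x(t_r)),\qquad
0<t_1<\dots<t_r,\quad\ph_i\in C(\Om).
$$
By dominated convergence, the same holds on the algebra $\mathscr A$ generated
by the functionals $\int_0^t\ph(x(s))\,ds$, where $t>0$ and $\ph\in C(\Om)$.
This algebra consists of bounded continuous functions on $\mathscr D$, contains
the constants, and separates points.

Now let $\Psi$ be continuous, $|\Psi|\le1$, and let $0<\eps<1$. By Proposition
\ref{p6.2}, some compact set $Q\subset\mathscr D$ has probability at least
$1-\eps$ for all the stationary processes $X_n$ and $X$. By the
Stone--Weierstrass theorem there is $\Psi'\in\mathscr A$ with
$|\Psi-\Psi'|\le\eps$ on $Q$. We can also arrange $|\Psi'|\le2$ everywhere, by
composing with a polynomial that approximates the truncation to $[-1,1]$. Then
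$\EE|\Delta_n(\Psi-\Psi')|\le2(\eps+3\eps)$ for all $n$. This proves (ii).

For (iii), let $\rho=d\widetilde M/dM$. The expectations of $\Psi(X_n)$ and
$\Psi(X)$ differ by $\EE[\rho(\om)\Delta_n(\Psi)]$. This tends to $0$, because
$\rho$ is integrable while $\Delta_n(\Psi)$ is bounded and tends to $0$ in
probability.\qed

\subsection{Proof of Theorem \ref{t1.3}}

Step 1. Suppose that $\si:=\si_k^{(n)}<n$. Let $W\subset H_n$ be spanned by the
first $k+1$ eigenvectors of $L_n$. For $f\in W$ we have $\E_n(f)\le\si\|f\|^2$.
So \eqref{e2.1} and \eqref{e4.4} give
$$
\|Df\|^2\ge\Bigl(1-\frac{\si}{n(n+1)}\Bigr)\|f\|^2,\qquad
\|Kf\|^2\ge\Bigl(1-\frac\si n\Bigr)\|f\|^2.
$$
Thus $DW\subset H_{n+1}$ and $KW\subset H$ have dimension $k+1$. By
\eqref{e4.3}, both $\E_{n+1}(Df)$ and $\E(Kf)$ are at most $\si\|f\|^2$. The
min-max principle yields
$$
\frac1{\si_k^{(n+1)}}-\frac1{n+1}\ge\frac1\si-\frac1n\,,\qquad
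\frac1{\si_k}\ge\frac1\si-\frac1n\,.
$$
If $\si_k^{(n)}\ge n$, the $n$th term of the sequence in the theorem is zero. So
in all cases the sequence is nondecreasing and bounded by $1/\si_k$.

\medskip
Step 2. It remains to show that $\limsup\si_k^{(n)}\le\si_k$. Let
$u_0,\dots,u_k\in\Dom\E$ be linearly independent. Choose $\ph_i\in\F$ with
$(\ph_i,\nabla\ph_i)$ arbitrarily close to $(u_i,\overline\nabla u_i)$. By Lemma
\ref{l2.2}, Proposition \ref{p4.3}(i) and polarization, the Gram matrices of the
$(\ph_i)_{[n]}$ for the inner product and for $\E_n$ converge to those of the
$\ph_i$ for the inner product and for $\E^\circ$. The latter are arbitrarily
close to the Gram matrices of the $u_i$ for the inner product and for $\E$. Hence
$\limsup\si_k^{(n)}$ is at most the maximum of $\E(u)/\|u\|^2$ on the span of
the $u_i$.

\medskip
Step 3. Since $L1=0$, the best constant in $\Var_Mu\le C\,\E(u)$ is $1/\si_1$.
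By \eqref{e1.3} it equals $C(M)$. The claims about $\tau_n$ are now the case
$k=1$.\qed

\section{The Feller property}\label{s7}

\subsection{Proof of Theorem \ref{t1.4}}

Write $M_0=M_{\theta,z,z'}$ and $\rho=g^2$. Let $U$ be the averaging over an up
step for $M_0$, and let $T_n^0=UD$. We use the following known facts.

\smallskip
(a) The closure $\bar A$ of \eqref{e1.4} in $C(\Om)$ generates a Feller
diffusion $X^0$. Its spectrum in $L^2(M_0)$ is discrete \cite[Theorem 1.1]{Ol1}.

(b) For $F\in\A^{(m)}$, the difference
$n^{2-m}(T_n^0-1)F-(A[F]_m^\circ)\circ\iota_n$ tends to $0$ uniformly on $\Y_n$
\cite[proof of Theorem 9.6, Step 1]{Ol1}.

(c) The operator $U$ maps $\A^{(m)}|_{\Y_{n+1}}$ into $\A^{(m)}|_{\Y_n}$.
Indeed, by \cite[Theorem 7.1(ii)]{Ol1}, $(zz'+\theta n)U$ is induced by
multiplication by $\mathbf h_2=\theta|\la|$ plus an operator on $\A$ that does
not raise the degree.

(d) The support of $M_0$ is $\Om$ \cite{Ol2}. This also shows that the measures
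$g^2M_0$ are weakly dense among all probability measures on $\Om$.

(e) For large $t$, the law of $X^0(t)$ dominates a positive multiple of $M_0$,
uniformly in the starting point (\cite[Theorem 3.1]{Zh},
\cite[Theorem 2.3]{ZZ}).

\medskip
Step 1. We construct the semigroup by the usual ground state transformation. Put
$W=(Ag)/g\in C(\Om)$. The bounded perturbation $\bar A-W$ generates the
Feynman--Kac semigroup $S(t)$ of $X^0$, and $S(t)g=g$. So $T(t)=g^{-1}S(t)g$ is a
conservative Feller semigroup. On $[0,t]$, the law of its process has density
\begin{equation}\label{e7.1}
\frac{g(X^0(t))}{g(X^0(0))}\exp\Bigl(-\int_0^tW(X^0(s))\,ds\Bigr)
\end{equation}
with respect to the law of $X^0$. Hence its paths are continuous.

The generator of $T(t)$ has the core $g^{-1}\F\supset\F$. By \eqref{e5.2}, it
equals $A_g$ on $\F$. To see that $\F$ is itself a core, choose polynomials
$b_k(x)$ converging to $1/x$ in $C^2$ on a neighborhood of $[\min g,\max g]$,
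and put $a_k(x)=xb_k(x)$. For $\psi\in\F$,
$$
A\bigl(\psi a_k(g)\bigr)=a_k(g)A\psi+a_k'(g)\bigl(\psi Ag+2\Ga(\psi,g)\bigr)
+a_k''(g)\,\psi\,\Ga(g,g).
$$
Since $a_k\to1$ in $C^2$, this tends to $A\psi$ uniformly. So the elements
$\psi b_k(g)\in\F$ converge to $\psi/g$ in the graph norm of the generator.

\medskip
Step 2. We study the densities $r_n=M^{(n)}/M_0^{(n)}$. In this step the Hilbert
spaces are those of $M_0$. Let $\rho\in\F^{(m)}$ and $n\ge m$. For
$f\in\Fun(\Y_n)$, Lemma \ref{l2.2} gives, as $N\to\infty$,
$$
(U^{N-n}\rho_{[N]},f)=(\rho_{[N]},(Kf)_{[N]})\to(\rho,Kf)=(r_n,f).
$$
Thus $U^{N-n}\rho_{[N]}\to r_n$. By (c) and \eqref{e2.4}, it follows that
$r_n=(\psi_n)_{[n]}$ for some $\psi_n\in\F^{(m)}$.

The function $r_n$ is the projection of $\rho$ onto $H_n$, so
$\|r_n-\rho\|\le\|\rho_{[n]}-\rho\|\to0$. Hence $\psi_n=Kr_n\to\rho$ in
$L^2(M_0)$. By (d), the $L^2(M_0)$ seminorm is a norm on the finite-dimensional
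space $\F^{(m)}$. So the coefficients of $\psi_n$ converge to those of $\rho$.
In particular, $r_n-\rho\circ\iota_n\to0$ uniformly.

\medskip
Step 3. By \eqref{e1.1}, the up probabilities of $M$ are those of $M_0$
multiplied by $r_{n+1}(\nu)/r_n(\la)$, and $Ur_{n+1}=r_n$. Therefore, for
$\ph\in\F$,
$$
(T_n\ph_{[n]})(\la)=(T_n^0\ph_{[n]})(\la)
+\frac{\Cov\bigl(r_{n+1}(\tilde\la),\ph_{[n+1]}(\tilde\la)\bigr)}{r_n(\la)},
$$
where $\tilde\la$ is obtained from $\la$ by an up step for $M_0$. Apply (b) and
\eqref{e2.3} to the first term. In the second term, expand $\psi_{n+1}$ in a
fixed basis of $\F^{(m)}$ and apply Proposition \ref{p4.2}. Since
$\Ga(\rho,\ph)/\rho=2\Ga(g,\ph)/g$, we obtain
$$
\max_{\Y_n}\bigl|n^2(T_n-1)\ph_{[n]}-(A_g\ph)\circ\iota_n\bigr|\to0.
$$
By Lemma \ref{l2.2} and Step 1, this is convergence of the generators on a core,
in the sense required by the semigroup approximation theorem
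(\cite[Chapter 1]{EK2}, stated as \cite[Theorem 9.3]{Ol1}). That theorem gives
(ii). Comparison with Proposition \ref{p6.1} shows that $T(t)\ph=e^{-tL}\ph$
almost everywhere. This completes (i) and shows that $M$ is a symmetrizing
measure.

\medskip
Step 4. For fixed $t$, the density \eqref{e7.1} is bounded below by a positive
constant. By (e), the new process satisfies Doeblin's condition, which gives
(iii). Finally, passing from $M_0$ to $M$ multiplies both $\|u\|^2$ and $\E(u)$
by factors between $\min\rho$ and $\max\rho$, see \eqref{e1.3}. So (iv) follows
from the min-max principle, Corollary \ref{c1.2} and (a).\qed

\subsection{Two examples}

\begin{example}\label{x7.1}
If $M$ is purely atomic, then $\E=0$. Indeed, let $\ph\in\F$ and $\eps>0$. Take a
finite set $Q$ with $M(Q)>1-\eps$. Choose a smooth function $\chi$ with
$0\le\chi'\le1$, $|\chi(x)-x|\le\eps$, and $\chi'=0$ on $\ph(Q)$. Then
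$\E^\circ(\chi(\ph))\le\eps\max\Ga(\ph,\ph)$. Letting $\eps\to0$ gives
$\E(\ph)=0$.

So $X$ does not move, even if $\supp M=\Om$, and it is not ergodic unless $M$ is
a point mass. The example also shows that the relaxation in \eqref{e1.3} cannot
be omitted.
\end{example}

\begin{example}\label{x7.2}
Let $M$ be carried by the segment $\al_1=\frac12+y$, $\be_1=\frac12-y$,
$|y|\le\frac12$, and have density $12y^2$ there. We show that for $t>0$ the
operator $e^{-tL}$ does not preserve $C(\supp M)$.

On the segment, \eqref{e4.1} reads $\Ga(\ph,\psi)=(\frac14-y^2)\ph'\psi'$, where
the prime means $d/dy$. The function $\psi=y^2$ is the restriction of
$\frac12(\sum\al_i^2+\sum\be_j^2)-\frac14\in\CC$. Integration by parts and Lemma
\ref{l5.1} give $L\psi=10\psi-\frac32$. Hence
\begin{equation}\label{e7.2}
e^{-tL}\psi=e^{-10t}y^2+\tfrac3{20}(1-e^{-10t}).
\end{equation}

Next, let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on
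$[1,\infty)$. The functions $\chi(\eps^{-1}(\sum\al_i^2-\frac14))$ converge in
$H$ to $\mathbf 1_{y>0}$ as $\eps\to0$, and their energy is
$O(\eps^{-2}\cdot\eps^3)$. So $\E(\mathbf 1_{y>0})=0$, and $e^{-tL}$ fixes the
indicators of both halves of the segment.

The functions $\psi\mathbf 1_{y>0}$ and $\psi\mathbf 1_{y<0}$ are continuous. By
positivity, the image of each under $e^{-tL}$ vanishes on one half of the
segment. If both images had continuous versions, their sum would vanish at
$y=0$. This contradicts \eqref{e7.2}.
\end{example}

\end{document}
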